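# A short elementary proof of Taimanov's theorem on a one-point singularity of the modified Novikov–Veselov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taimanov found a rational, quadratically decaying solution of the modified Novikov–Veselov equation that is singular at exactly one point of space-time. Its squared $L^2$ norm drops from $3\pi$ to $2\pi$ at the singular time. We prove this theorem in full using only the derivative of the inverse of a $2\times2$ matrix and Green's formula.

## 1. The theorem and its history

Write $z=x+iy=re^{i\varphi}$, $\partial_z=\frac12(\partial_x-i\partial_y)$ and $\partial_{\bar z}=\frac12(\partial_x+i\partial_y)$. The modified Novikov–Veselov (mNV) equation [1] for a real function $U$ is

$$
U_t=\Big(U_{zzz}+3U_zV+\tfrac32UV_z\Big)+\Big(U_{\bar z\bar z\bar z}+3U_{\bar z}\bar V+\tfrac32U\bar V_{\bar z}\Big),
\qquad V_{\bar z}=(U^2)_z. \tag{1}
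$$

For decaying solutions, $V$ is required to vanish at spatial infinity. Fix $C\in\mathbb R$ and put

$$
\begin{aligned}
Q={}&(x^2+y^2)^3+3(x^4+y^4)+18x^2y^2+9(x^2+y^2)\\
&+9(C-t)^2+(6x^3-18xy^2-18x)(C-t),
\end{aligned}
$$

$$
U=-\frac{3\big((x^2+y^2+3)(x^2-y^2)-6x(C-t)\big)}{Q},
\qquad V=(\log Q)_{zz}.
$$

**Theorem** (Taimanov [6, 7]). *Let $P$ be the point $x=y=0$, $t=C$. The pair $U,V$ satisfies (1) on $\mathbb R^3\setminus\{P\}$. Moreover:*

1. *$U$ and $V$ are real-analytic outside $P$, neither extends continuously to $P$, and*
$$\lim_{r\to0}U(r\cos\varphi,r\sin\varphi,C)=-\cos2\varphi .$$
2. *For every fixed $t$, both $U$ and $V$ are $O(r^{-2})$ as $r\to\infty$.*
3. *The integral $\int_{\mathbb R^2}U^2\,dx\,dy$ equals $3\pi$ for $t\ne C$ and $2\pi$ for $t=C$.*

There is no freedom in the choice of $V$. The constraint in (1) and the decay determine it for $t\ne C$ by Liouville's theorem, and then for $t=C$ by continuity. Section 3 relates our formula for $V$ to the longer one in [6, 7].

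### The known proof

The theorem was announced in [6] and proved in [7]. The later account [10] restates the example following [7], and I know of no other proof in the literature. The proof in [7] rests on three earlier results:

- The equation comes from the Moutard (binary Darboux) transformation of Yu, Liu and Wang [11], which acts on the Dirac operator and the third-order matrix operator associated with (1).
- This transformation is identified in [8] with the inversion of a surface given by its spinor representation. Hence $4\int U^2\,dx\,dy$ is the Willmore energy of an inverted Enneper surface.
- The values $3\pi$ and $2\pi$ are then taken from the work of Lamm and Nguyen on branched Willmore spheres [3].

### What is new

The contribution of this note is a direct proof that needs none of these three results, and no Lax representation, surface theory or computer algebra. Five first-order identities, each obtained in one line, imply (1). One of the five says that

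$$U^2=(\log Q)_{z\bar z}.$$

Consequently $\int U^2\,dx\,dy$ is $\pi/2$ times the difference between the degree of $Q$ and its order of vanishing at the origin. This gives $\frac\pi2(6-0)$ for $t\neq C$ and $\frac\pi2(6-2)$ for $t=C$.

The ingredients have precedents. The matrix $S$ below is Taimanov's Enneper matrix [7], multiplied by a constant matrix to make it symmetric. Matrices with rank-one derivatives are the basis of the Grammian and operator methods of soliton theory [2, 4, 5]. For the Davey–Stewartson II equation, the auxiliary potential is written as a $z$-derivative in [9]. No result from these papers is used.

## 2. Proof

### Step 1. A matrix formula for $U$

Put

$$
h=\tfrac12(z^2+\bar z^2)=x^2-y^2,\qquad
w=z-\tfrac13\bar z^3+t-C,\qquad
\tau=|w|^2+h^2 .
$$

Since $\operatorname{Re}z^4=x^4-6x^2y^2+y^4$ and $\operatorname{Re}z^3=x^3-3xy^2$, we have

$$
9\tau=r^6+9r^2-6\operatorname{Re}z^4+9h^2+(t-C)(18x-6\operatorname{Re}z^3)+9(t-C)^2=Q .
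$$

Thus $Q\geq 0$, with equality only when $h=w=0$. If $h=0$, then

$$\operatorname{Im}w=y\big(1+x^2-\tfrac13y^2\big)=y\big(1+\tfrac23y^2\big).$$

So $h=w=0$ forces $y=0$, then $x=0$, then $t=C$. Hence $Q>0$ outside $P$, and $U,V$ are real-analytic there. From now on we work outside $P$.

Define

$$
S=\begin{pmatrix}w&h\\ h&-\bar w\end{pmatrix},\qquad
a=\begin{pmatrix}1\\ z\end{pmatrix},\qquad
b=\begin{pmatrix}-\bar z\\ 1\end{pmatrix},\qquad
e=a_z=\begin{pmatrix}0\\ 1\end{pmatrix}.
$$

Differentiating the entries of $S$ gives

$$
S_z=aa^{T},\qquad S_{\bar z}=-bb^{T},\qquad S_t=\operatorname{diag}(1,-1), \tag{2}
$$

where $T$ denotes transposition without conjugation. Since $S\bar S=\tau I$, the inverse $G=S^{-1}$ is the symmetric matrix $\bar S/\tau$. Therefore

$$
Ga=\begin{pmatrix}-\bar m\\ q\end{pmatrix},\qquad
Gb=\begin{pmatrix}\bar q\\ m\end{pmatrix},
\qquad\text{where}\quad
q=\frac{h-zw}{\tau},\quad m=-\frac{w+\bar zh}{\tau}. \tag{3}
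$$

In particular $e^TGa=q$ and $e^TGb=m$. Using $\operatorname{Re}(zw)=(1-\frac13r^2)h+x(t-C)$, we find

$$
a^TGb=\frac{(1-r^2)h-2\operatorname{Re}(zw)}{\tau}
=-\frac{(r^2+3)h-6x(C-t)}{3\tau}=U .
$$

Finally, set

$$
p=a^TGa=\frac{\bar w+2zh-z^2w}{\tau}=\frac{\tau_z}{\tau}=\frac{Q_z}{Q},
\qquad\text{so that}\quad V=p_z .
$$

### Step 2. The equation

We differentiate $U=a^TGb$, $m=e^TGb$ and $p=a^TGa$ by the rule $dG=-G\,(dS)\,G$. By (2), (3) and $a_{\bar z}=b_z=0$,

$$U_z=e^TGb-(a^TGa)(a^TGb)=m-pU, \tag{4}$$

$$m_z=-(e^TGa)(a^TGb)=-qU, \tag{5}$$

$$V=p_z=2e^TGa-(a^TGa)^2=2q-p^2, \tag{6}$$

$$p_{\bar z}=(a^TGb)^2=U^2, \tag{7}$$

$$U_t=-(Ga)^T\operatorname{diag}(1,-1)\,(Gb)=qm+\overline{qm}. \tag{8}$$

Identity (7) gives $V_{\bar z}=p_{z\bar z}=(U^2)_z$, which is the constraint in (1).

Differentiating (4) and (6) in $z$, and using (5), we get

$$
U_{zz}=-(q+V)U-pU_z,\qquad q_z=\tfrac12V_z+pV .
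$$

Differentiate the first of these once more, then substitute both of them and $p^2=2q-V$:

$$
\begin{aligned}
U_{zzz}&=-(q_z+V_z)U-(q+2V)U_z-pU_{zz}\\
&=\big(pq-\tfrac32V_z\big)U+(p^2-q-2V)U_z\\
&=\big(pq-\tfrac32V_z\big)U+(q-3V)U_z .
\end{aligned}
$$

By (4), this says that

$$
U_{zzz}+3U_zV+\tfrac32UV_z=q\,(U_z+pU)=qm .
$$

As $U$ is real, the second bracket in (1) is the complex conjugate of the first. Their sum is $qm+\overline{qm}$, which equals $U_t$ by (8). This proves (1).

### Step 3. The singularity and the decay

At $t=C$ the polynomial $Q$ is $9z\bar z$ plus terms of degree at least $4$ in $z,\bar z$. Hence, as $r\to0$,

$$
U=-\frac{3(r^2+3)r^2\cos2\varphi}{9r^2+O(r^4)}\longrightarrow-\cos2\varphi,
$$

and

$$
p=\frac1z+O(r),\qquad V=\frac{Q_{zz}}{Q}-p^2=-\frac1{z^2}+O(1). \tag{9}
$$

So neither $U$ nor $V$ extends continuously to $P$. Together with Step 1, this proves assertion 1.

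For any fixed $t$, the polynomial $Q$ is $z^3\bar z^3$ plus terms of degree at most $4$, and the numerator of $U$ has degree $4$. Hence, as $r\to\infty$,

$$
U=O(r^{-2}),\qquad p=\frac3z+O(r^{-3}),\qquad V=\frac{Q_{zz}}{Q}-p^2=O(r^{-2}). \tag{10}
$$

This proves assertion 2.

### Step 4. The integral

By (7) and Green's formula, with both circles oriented counterclockwise,

$$
\int_{\varepsilon<|z|<R}U^2\,dx\,dy
=\frac1{2i}\oint_{|z|=R}p\,dz-\frac1{2i}\oint_{|z|=\varepsilon}p\,dz .
$$

By (10), the first term tends to $3\pi$ as $R\to\infty$. Now let $\varepsilon\to0$. If $t\ne C$, then $p$ is bounded near $z=0$, so the subtracted term tends to $0$. If $t=C$, it tends to $\pi$ by (9). By monotone convergence, $\int_{\mathbb R^2}U^2\,dx\,dy$ equals $3\pi$ in the first case and $2\pi$ in the second. This proves assertion 3 and completes the proof. $\qquad\blacksquare$

## 3. Remark on the printed formula for $V$

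This section is not needed for the proof. Since $(1+r^2)e=\bar za+b$, we have $(1+r^2)q=\bar zp+U$. Put

$$
\gamma=ih,\qquad \delta=-iw,\qquad
A=\frac{z(\bar\gamma-\gamma)-\delta z^2-\bar\delta}{|\gamma|^2+|\delta|^2}=-ip .
$$

Then (6) becomes

$$
V=A^2+\frac{2U}{1+|z|^2}+\frac{2i\bar zA}{1+|z|^2}.
$$

This is the expression displayed after the theorem in [6], apart from two misprints in the arXiv versions of [6, 7].

- There $\delta$ contains $C-t$ in place of $t-C$. The sign $t-C$ is the one for which $9(|\gamma|^2+|\delta|^2)=Q$.
- There the last term contains $-2iz$ in place of $2i\bar z$. At $t=C$, where the first misprint has no effect, the printed expression equals $V-4xp/(1+r^2)$. The extra term vanishes on the punctured line $x=0$ but not identically, so it is not holomorphic. The printed expression therefore violates the constraint in (1).

The formulas for $U$ and $Q$ and the assertions of Taimanov's theorem are unaffected.
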